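\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ratio}{\mathsf{Ratio}}

\begin{document}
\title{The Ising Partition Function, One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Sinclair and Srivastava gave a deterministic approximation scheme
(an FPTAS) for the ferromagnetic Ising partition function on bounded
degree graphs and hypergraphs, at every complex vertex activity off the
unit circle. For hypergraphs they also found the exact range of edge
activities in which the Lee-Yang theorem holds. We give short,
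self-contained proofs of these results, with the same parameter ranges
and the same form of running time.

The algorithm is one three-term recursion on truncated power series,
obtained by conditioning on the spin of a single vertex. It needs no
subgraph counts, cluster expansion or self-avoiding walk tree. The
Lee-Yang theorem is proved by deleting a single vertex, without Asano
contraction, and its optimality is read off from the Gauss-Lucas
theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $H=(V,E)$ be a graph or hypergraph on $n$ vertices. A configuration
of the Ising model gives each vertex a spin $+$ or $-$, and we identify
it with the set $S$ of vertices of spin $+$. An edge is \emph{cut} by
$S$ if it meets both $S$ and $V\setminus S$. For real \emph{edge
activities} $\beta_e$ and a complex \emph{vertex activity} $\lambda$,
the partition function is
\[
  Z_H(\lambda)=\sum_{S\subseteq V}\lambda^{|S|}
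  \prod_{e\text{ cut by }S}\beta_e .
\]
An \emph{FPTAS} is a deterministic algorithm that, given $H$, its
activities and $\eps\in(0,1)$, finds in time polynomial in $n$ and
$1/\eps$ a number $\hat Z$ with
$|\hat Z-Z_H(\lambda)|\le\eps|Z_H(\lambda)|$.

Our purpose is to give a simpler proof of the following theorem of Liu,
Sinclair and Srivastava~\cite{LSS}, and of its extensions to
hypergraphs. All four theorems in this introduction are theirs, and
carry the same numbers as in~\cite{LSS}.

\begin{theorem}\label{thm:graph}
Fix $\Delta\ge1$ and $\lambda\in\C$ with $|\lambda|\ne1$. Then
$Z_H(\lambda)$ has an FPTAS on graphs of maximum degree at most
$\Delta$ with edge activities $\beta_e\in[-1,1]$.
\end{theorem}

For hyperedges of size up to $k$, the role of $[-1,1]$ is played by
\[
  I_k=\Bigl[-\frac1{2^{k-1}-1},\ \frac1{1+\tau_k}\Bigr],
  \qquad\text{where }\tau_2=0\text{ and }
  \tau_k=\Bigl(2\cos\frac{\pi}{k-1}\Bigr)^{k-1}\text{ for }k\ge3 .
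\]
Thus $I_2=[-1,1]$, $I_3=[-1/3,1]$ and $I_4=[-1/7,1/2]$.

\begin{theorem}\label{thm:ly}
Let $k\ge2$. If every edge of $H$ has size at most $k$ and activity in
$I_k$, then every zero of $Z_H$ has modulus $1$. Conversely, for each
real $\beta\notin I_k\cup\{1\}$, the partition function of a single
edge of size $k$ and activity $\beta$ has a zero off the unit circle.
\end{theorem}

\begin{theorem}\label{thm:hyper}
Fix $\Delta\ge1$, $k\ge2$ and $\lambda\in\C$ with $|\lambda|\ne1$. Then
$Z_H(\lambda)$ has an FPTAS on hypergraphs of maximum degree at most
$\Delta$ whose edges have size at most $k$ and activities
$\beta_e\in I_k$.
\end{theorem}

More generally, a \emph{two-spin system} on $H$ assigns to each edge
$e$ a function $\varphi_e:2^e\to\C$ with $\varphi_e(\emptyset)=1$. Its
weights and partition function are
\[
  w(S)=\prod_{e\in E}\varphi_e(S\cap e),\qquad
  Z_H(\lambda)=\sum_{S\subseteq V}w(S)\lambda^{|S|}.
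\]
The system is \emph{symmetric} if
$\varphi_e(e\setminus T)=\overline{\varphi_e(T)}$ for all $e$ and all
$T\subseteq e$. The Ising model is the symmetric system with
$\varphi_e(T)=\beta_e$ for $T\ne\emptyset,e$.

\begin{theorem}\label{thm:spin}
The conclusion of Theorem~\ref{thm:hyper} also holds for symmetric
two-spin systems, with the same bounds on degree and edge size, in
which every edge satisfies the Suzuki-Fisher condition
$\frac14\sum_{T\subseteq e}|\varphi_e(T)|\le|\varphi_e(e)|=1$.
\end{theorem}

\begin{remark}
For $|\lambda|<1$, our running time is
$(n/\eps)^{O(\log(\Delta k)/(1-|\lambda|))}$, up to a factor depending
only on the fixed parameters. This is the form of the bound
in~\cite{LSS}. For $|\lambda|>1$, replace $|\lambda|$ by $1/|\lambda|$.
\end{remark}

The proof starts with every vertex pinned to $-$ and frees the vertices
one at a time. Each step multiplies the partition function by a factor
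$1+\lambda R$, and zero-freeness forces $|R|\le1$ on the unit disk. We
use this fact twice. It shows that $O(\log(n/\eps))$ Taylor
coefficients of each $R$ determine $Z_H(\lambda)$ accurately enough. It
also drives the inductive proof of zero-freeness itself, where the
effect of a hyperedge is expressed by at most $k-1$ such factors. To
compute the coefficients of $R$, we condition its numerator and
denominator on the spin of one neighboring vertex. This gives three
ratios of the same kind, two of which are needed to one order less. The
only analytic tools are Cauchy's estimate, the maximum modulus
principle and, for the converse in Theorem~\ref{thm:ly}, the
Gauss-Lucas theorem.

Section~\ref{sec:taylor} bounds the truncation error,
Section~\ref{sec:coeff} gives the recursion and deduces the algorithmic
theorems, and Section~\ref{sec:ly} proves zero-freeness and
Theorem~\ref{thm:ly}.

\subsection{Related work}

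For graphs with ferromagnetic activities and $\lambda>0$, a randomized
approximation scheme is due to Jerrum and Sinclair~\cite{JS}. The
deterministic algorithm of~\cite{LSS} follows Barvinok~\cite{Bar} in
truncating the Taylor series of $\log Z_H$. It finds the coefficients
by extending the method of Patel and Regts~\cite{PR}. This requires an
algebra of counts of induced substructures (``insects''), a
characterization of the additive counts, an enumeration of connected
sets, and a dynamic program built on Newton's identities. Yao, Yin and
Zhang~\cite{YYZ} put that method in an abstract form, and Helmuth,
Perkins and Regts~\cite{HPR} compute such coefficients from the cluster
expansion.

The closest algorithms to ours are those of Bencs and Regts~\cite{BR}
and of Shao and Shi~\cite{ShSh}. The idea of running a recursion for
ratios, in the manner of Weitz~\cite{Wei}, on truncated power series
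appears in~\cite{BR}. It is applied there to the independence
polynomial, to sink-free orientations and, through forest generating
functions, to the chromatic polynomial and graph homomorphisms. Shao
and Shi reprove Theorem~\ref{thm:graph} for $0<\beta<1$ by multiplying
truncated ratios, as we do. Their ratios come from deleting edges. They
bound these by Montel's theorem, after deducing from the Lee-Yang
theorem that they omit two values, and they compute them on Weitz's
self-avoiding walk tree. Here the two-line Lemma~\ref{lem:ratio}
replaces the first step and identity~\eqref{eq:rec} replaces the
second, and both apply unchanged to hypergraphs and to zero or negative
activities. Truncated vertex-deletion ratios also appear in the work of
Yin and Zhang~\cite{YZ}, who remove the degree bound for the zero-field
model in the uniqueness regime.

On the side of zeros, induction on the vertices combined with spin-flip
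symmetry goes back to Lee and Yang~\cite{LY}. The results on
higher-order interactions in~\cite{SF,Rue,LSS} instead treat one
hyperedge and then glue hyperedges together by Asano
contraction~\cite{Asa}. We keep two ingredients from these works and
prove them again below. Lemma~\ref{lem:reflect} and its proof are
Ruelle's~\cite[Theorem~3]{Rue}. Lemma~\ref{lem:product} is the
calculation that produces $I_k$ in~\cite{LSS}; for $k=3,4$ and
$\beta>0$ it is already in~\cite[Section~7]{Rue}. What we add is
Lemma~\ref{lem:edge}, which lets the vertex induction pass through a
hyperedge directly. Its telescoping product resembles the one in the
correlation decay recursion of Lu, Yang and Zhang~\cite{LYZ}.
Srivastava and Szegedy~\cite{SrSz} earlier removed Asano contraction
from the proof of a different Lee-Yang type theorem. Finally, the
Gauss-Lucas theorem is a familiar tool in this area (see,
e.g.,~\cite{SiSr}); here it replaces the count of zeros on the unit
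circle by which optimality is proved in~\cite{LSS}.

\section{Approximation of ratios by Taylor series}\label{sec:taylor}

Let $\D$ be the open unit disk. Call a multilinear polynomial
\emph{stable} if it is non-zero whenever all its variables lie in $\D$.
Setting some variables to $0$ preserves stability.

\begin{lemma}\label{lem:ratio}
If $B+z_vA$ is stable, where $A$ and $B$ do not involve $z_v$, then
$B\ne0$ and $|A/B|\le1$ whenever the other variables lie in $\D$.
\end{lemma}

\begin{proof}
Taking $z_v=0$ shows that $B\ne0$. If $|A|>|B|$, then $z_v=-B/A\in\D$
would give a zero.
\end{proof}

Fix a two-spin system on $H$. Writing $z^S=\prod_{v\in S}z_v$, its
multivariate partition function is
\[
  P_H(z)=\sum_{S\subseteq V}w(S)z^S .
\]
For disjoint sets $X,U\subseteq V$ and a variable $t$, put
\[
  Z(X,U)=\sum_{S\subseteq U}w(X\cup S)\,t^{|S|},\qquad
  R(X,U)=\frac{Z(X,U)}{Z(\emptyset,U)} .
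\]
In $Z(X,U)$ the vertices of $U$ are free, those of $X$ are pinned to
$+$, and the rest are pinned to $-$. Since $Z(\emptyset,U)$ has
constant term $1$, the ratio $R(X,U)$ is a power series in $t$.
Conditioning on the spin of $v\in U$ gives
\begin{equation}\label{eq:split}
  Z(X,U)=Z(X,U-v)+t\,Z(X+v,U-v),
\end{equation}
where $U-v=U\setminus\{v\}$ and $X+v=X\cup\{v\}$. Let
$V=\{1,\dots,n\}$. Applying \eqref{eq:split} with $X=\emptyset$,
$U=\{1,\dots,i\}$ and $v=i$, for each $i$, we obtain
\begin{equation}\label{eq:tele}
  Z_H(t)=\prod_{i=1}^n\bigl(1+tR_i(t)\bigr),\qquad
  \text{where }R_i=R(\{i\},\{1,\dots,i-1\}).
\end{equation}

\begin{lemma}\label{lem:taylor}
Suppose that $P_H$ is stable, $|\lambda|\le r<1$ and $\eps\in(0,1)$.
Let $m\ge\frac1{1-r}\log\frac{2n}{\eps(1-r)^2}$ be an integer, and let
$\hat R_i=R_i\bmod t^m$ consist of the terms of $R_i$ of degree less
than $m$. Then $\hat Z=\prod_i(1+\lambda\hat R_i(\lambda))$ satisfies
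$|\hat Z-Z_H(\lambda)|\le\eps|Z_H(\lambda)|$.
\end{lemma}

\begin{proof}
Set $z_{i+1}=\dots=z_n=0$ in $P_H$, and apply Lemma~\ref{lem:ratio}
with $v=i$ at the point $z_1=\dots=z_{i-1}=t$. It shows that $R_i$ is
analytic on $\D$, with $|R_i|\le1$ there. By Cauchy's estimate all its
Taylor coefficients have modulus at most $1$, so
$|R_i(\lambda)-\hat R_i(\lambda)|\le r^m/(1-r)$. Also
$|1+\lambda R_i(\lambda)|\ge1-r$. Since $r\le\exp(r-1)$, each factor of
\eqref{eq:tele} is approximated with relative error at most
$r^m/(1-r)^2\le\eps/(2n)$. The product therefore has relative error at
most $(1+\eps/(2n))^n-1\le\eps$.
\end{proof}

\section{Computing coefficients via a three-term recursion}
\label{sec:coeff}

Call two distinct vertices \emph{neighbors} if some edge contains both.
If $H$ has maximum degree at most $\Delta$ and edges of size at most
$k$, then each vertex has at most $d=\Delta(k-1)$ neighbors. The next
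result needs neither symmetry nor stability.

\begin{theorem}\label{thm:coeff}
For any two-spin system on such a hypergraph and any $m\ge1$, each
$R_i\bmod t^m$ can be computed in time
$(6d)^m\operatorname{poly}(n,m,d)$.
\end{theorem}

\subsection{The recursion}

Apply \eqref{eq:split} to the numerator and the denominator of
$R(X,U)$, and divide both by $Z(\emptyset,U-v)$. For any $v\in U$ this
gives
\begin{equation}\label{eq:rec}
  R(X,U)=\frac{R(X,U-v)+t\,R(X+v,U-v)}{1+t\,R(\{v\},U-v)} .
\end{equation}
If no edge meets both $X$ and $U$, then $w(X\cup S)=w(X)w(S)$ for all
$S\subseteq U$, because $\varphi_e(\emptyset)=1$. In that case
$R(X,U)=w(X)$. By induction on $|U|$, the following procedure
$\Ratio(X,U,j)$ therefore returns $R(X,U)\bmod t^j$.

\begin{enumerate}
\item[1.] If $j=0$, return $0$.
\item[2.] If no vertex of $U$ has a neighbor in $X$, return $w(X)$.
\item[3.] Otherwise let $v$, the \emph{pivot}, be the first such
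  vertex, and return
  \[
    \frac{\Ratio(X,U-v,j)+t\,\Ratio(X+v,U-v,j-1)}
         {1+t\,\Ratio(\{v\},U-v,j-1)}\ \bmod t^j .
  \]
\end{enumerate}

The denominator has constant term $1$, so the division takes $O(j^2)$
arithmetic operations. Note that the intermediate ratios are used only
as formal series. We need no information about their size or their
poles.

\subsection{Proof of Theorem~\ref{thm:coeff}}

Consider the recursion tree of $\Ratio(\{i\},\{1,\dots,i-1\},m)$. Label
the three calls in step~3 by $a,b,c$, where $a$ is the call that keeps
$X$ and $j$ unchanged. Each path from the root to a leaf spells a word
in these letters. At most $m$ of its letters differ from $a$, since
each such letter lowers $j$.

We claim that the word has length at most $dm$. The pivots along the
path are distinct, since each is removed from $U$. Each pivot is a
neighbor of a vertex that belongs to $X$ while $j\ge1$. Such a vertex
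is either $i$ or the pivot at one of the first $m-1$ steps labelled $b$
or $c$. So all the pivots are neighbors of a set of at most $m$
vertices, which proves the claim.

Pad each word with $a$'s to length $dm$. Distinct leaves still have
distinct words, since no leaf's word is a prefix of another's. Hence
the number of leaves is at most
\[
  \sum_{s=0}^{m}\binom{dm}{s}2^s
  \le(2d)^m\sum_{s=0}^{dm}\binom{dm}{s}d^{-s}
  =(2d)^m\Bigl(1+\frac1d\Bigr)^{dm}\le(6d)^m .
\]
The tree has fewer internal nodes than leaves, and the work at each
node is polynomial in $n$, $m$ and $d$. \qed

\begin{remark}
We have counted arithmetic operations at unit cost. If the activities
have rational real and imaginary parts, the bit complexity is larger
only by a factor polynomial in $m$ and the input length. Indeed, the
coefficients of any $Z(X,U)$ are sums of at most $2^n$ weights, and so
have polynomial bit length. The output of each call solves a triangular
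linear system of order at most $m$ with such entries.
\end{remark}

\subsection{Proofs of the algorithmic theorems}

In each of Theorems~\ref{thm:graph}, \ref{thm:hyper}
and~\ref{thm:spin}, the polynomial $P_H$ is stable by
Theorem~\ref{thm:stable} below. For $|\lambda|<1$, take $r=|\lambda|$
and the least $m$ allowed by Lemma~\ref{lem:taylor}, compute
$\hat R_1,\dots,\hat R_n$ by Theorem~\ref{thm:coeff}, and output
$\hat Z$. With the parameters fixed,
\[
  (6d)^m=O\bigl((n/\eps)^{\log(6d)/(1-r)}\bigr),
\]
which gives the stated running time. For $|\lambda|>1$, symmetry gives
$w(V\setminus S)=\overline{w(S)}$, and hence
\begin{equation}\label{eq:flip}
  Z_H(\lambda)=\lambda^n\,\overline{Z_H(1/\bar\lambda)} .
\end{equation}
So it suffices to run the algorithm at $1/\bar\lambda$. \qed

\section{The Lee-Yang theorem for hypergraphs}\label{sec:ly}

It remains to prove stability. One induction covers graphs, hypergraphs
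and the systems of Suzuki and Fisher.

\begin{theorem}\label{thm:stable}
Consider a symmetric two-spin system on $H$ in which every edge $e$
satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $e$ is an Ising edge with $\beta_e\in I_k$ for some
  $k\ge\max\{|e|,2\}$;
\item[(b)] $\sum_{T\subseteq e}|\varphi_e(T)|\le4$.
\end{enumerate}
Then $P_H$ is stable.
\end{theorem}

The interval $I_k$ enters only through the following calculation. Note
that $|\xi|<1$ if and only if $1+\xi=\rho\exp(\iota\theta)$ with
$|\theta|<\pi/2$ and $0<\rho<2\cos\theta$, where $\iota=\sqrt{-1}$.

\begin{lemma}\label{lem:product}
If $\beta\in I_k$ and $y=\prod_{i=1}^{k-1}(1+\xi_i)$ with all
$\xi_i\in\D$, then $1-\beta+\beta y\ne0$.
\end{lemma}

\begin{proof}
We may assume that $\beta\ne0$ and that $y$ is real. Clearly
$0<|y|<2^{k-1}$. If $y<0$, then the arguments
$\theta_i\in(-\pi/2,\pi/2)$ of the factors sum to an odd multiple of
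$\pi$. The mean $\theta$ of the $|\theta_i|$ then satisfies
$\pi/(k-1)\le\theta<\pi/2$, so $k\ge4$, and the concavity of $\log\cos$
gives
\[
  |y|<\prod_i2\cos\theta_i\le(2\cos\theta)^{k-1}\le\tau_k .
\]
Thus $-\tau_k<y<2^{k-1}$ in all cases. It follows that
$1-\beta+\beta y$ exceeds $1-\beta(1+\tau_k)\ge0$ if $\beta>0$, and
exceeds $1+\beta(2^{k-1}-1)\ge0$ if $\beta<0$.
\end{proof}

Fix a vertex $v$ and let $W=V-v$. For an edge $e\ni v$ and a polynomial
$P=\sum_{S\subseteq W}p_Sz^S$, define
\[
  M_eP=\sum_{S\subseteq W}\varphi_e(S\cap e)\,p_Sz^S,\qquad
  P^*=\sum_{S\subseteq W}\overline{p_{W\setminus S}}\,z^S .
\]
The first operation inserts the edge $e$ with $v$ pinned to $-$, and
the second reverses all spins.

\begin{lemma}\label{lem:edge}
If $P$ is stable and $e$ satisfies \textup{(a)} or \textup{(b)}, then
$M_eP$ is stable.
\end{lemma}

\begin{proof}
Let $f=e-v$ and fix a point $z\in\D^W$.

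(a) Let $z^0$ be $z$ with its coordinates in $f$ replaced by $0$. A set
$S\subseteq W$ cuts $e$ exactly when it meets $f$, so
\[
  M_eP(z)=(1-\beta_e)P(z^0)+\beta_eP(z).
\]
Pass from $z^0$ to $z$ by restoring one coordinate at a time. By
Lemma~\ref{lem:ratio}, restoring $z_u$ multiplies the value of $P$ by a
factor $1+\xi$, where $\xi=z_uA/B\in\D$. There are at most $k-1$ steps.
Adding factors with $\xi=0$ if necessary, we get $P(z)=yP(z^0)$ with
$y$ as in Lemma~\ref{lem:product}. Hence
$M_eP(z)=(1-\beta_e+\beta_ey)P(z^0)\ne0$.

(b) Keeping the coordinates outside $f$ fixed, write $P$ as a stable
polynomial $\sum_{T\subseteq f}q_Tz^T$ in the others. Then
$q_\emptyset\ne0$, and $|q_T|\le|q_\emptyset|$ for every non-empty $T$
(cf.~\cite[Proposition~2(e)]{Rue}). Indeed, if $q_T\ne0$, then
$|q_\emptyset/q_T|$ is the product of the moduli of the roots of
$\sum_{S\subseteq T}q_St^{|S|}$, and none of these roots lies in $\D$.
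By symmetry the subsets of $f$ contribute exactly half of the sum
in~(b), so $\sum_{\emptyset\ne T\subseteq f}|\varphi_e(T)|\le1$. As
$|z^T|<1$ for $T\ne\emptyset$,
\[
  |M_eP(z)-q_\emptyset|
  \le|q_\emptyset|\sum_{\emptyset\ne T\subseteq f}|\varphi_e(T)|\,|z^T|
  <|q_\emptyset| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reflect}
If $P$ is stable, then $|P^*|\le|P|$ on $\D^W$.
\end{lemma}

\begin{proof}
For $0<s<1$, the polynomial $Q(z)=P(sz)$ has no zero in the closed unit
polydisk. When all $|z_u|=1$ we have $Q^*(z)=z^W\overline{Q(z)}$, so
$|Q^*/Q|=1$. The maximum modulus principle, applied in each variable in
turn, gives $|Q^*|\le|Q|$ on $\D^W$. Now let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use induction on $n$; for $n=0$ we have $P_H=1$. Let $H'$ be
obtained from $H$ by deleting a vertex $v$ and all the edges
$e_1,\dots,e_\ell$ that contain it. By induction and
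Lemma~\ref{lem:edge},
\[
  B=M_{e_1}\cdots M_{e_\ell}P_{H'}=\sum_{S\subseteq W}w(S)z^S
\]
is stable. Symmetry gives $w(S+v)=\overline{w(W\setminus S)}$ for
$S\subseteq W$, so $P_H=B+z_vB^*$. By Lemma~\ref{lem:reflect},
$|P_H|\ge(1-|z_v|)|B|>0$ on $\D^V$.
\end{proof}

In particular $Z_H$ has no zero with $|\lambda|<1$, and by
\eqref{eq:flip} it has none with $|\lambda|>1$. This proves the first
part of Theorem~\ref{thm:ly}.

\begin{remark}
The argument in~\cite{LSS} passes through a multivariate statement, for
connected $H$ and activities in the interior of $I_k$, that allows some
variables to lie on the unit circle. We neither need nor prove that
intermediate statement. Working in the open polydisk treats
disconnected hypergraphs and the endpoints of $I_k$ along with the
other cases.
\end{remark}

\subsection{Optimality of the range of edge activities}

Let $\beta\notin I_k\cup\{1\}$ be real; note that $\beta\ne0$. A single
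edge of size $k$ has the partition function
\[
  Z(\lambda)=\beta(1+\lambda)^k+(1-\beta)(1+\lambda^k),
\]
a monic polynomial of degree $k$. The assumption on $\beta$ says that
$\gamma=1-1/\beta$ lies in $(-\tau_k,2^{k-1})\setminus\{0,1\}$. Hence
$\gamma=(1+\xi)^{k-1}$ for some $\xi$ with $0<|\xi|<1$. If $\gamma>0$,
take $1+\xi=\gamma^{1/(k-1)}\in(0,2)$. If $\gamma<0$, which forces
$k\ge4$, take $1+\xi$ with argument $\pi/(k-1)$ and modulus
$|\gamma|^{1/(k-1)}<2\cos(\pi/(k-1))$. Now
\[
  Z'(1/\xi)=k\,\xi^{1-k}\bigl(\beta(1+\xi)^{k-1}+1-\beta\bigr)=0 .
\]
By the Gauss-Lucas theorem, every zero of $Z'$ lies in the convex hull
of the zeros of $Z$. Since $|1/\xi|>1$, some zero of $Z$ has modulus
greater than $1$. This completes the proof of
Theorem~\ref{thm:ly}. \qed

\end{document}
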